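# Minimum principle and exact critical behavior for Yang-Mills thermodynamics with a thermal ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-loop thermodynamics of the deconfining and preconfining phases in Hofmann's effective theory. So far, the full temperature evolution was known only numerically, for SU(2) and SU(3). Our treatment covers every compact simple gauge group and every set of fixed mass ratios. The evolution equation is equivalent to a minimum principle, which yields a sequence of quadratures converging doubly exponentially and uniformly in temperature. It also gives sharp bounds on the critical temperature. The specific heat, reported to have a finite peak at the electric-magnetic transition, diverges logarithmically, with an amplitude fixed by the ground state alone. A continuous onset of the dual gauge-boson mass violates convexity of the pressure, and we find all onsets which respect it. The width of the preconfining phase scales as the inverse Coxeter number.

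PACS numbers: 11.10.Wx, 11.15.Ex, 11.15.Tk

## 1 Introduction

The weak-coupling expansion of the Yang-Mills pressure is obstructed by soft magnetic modes [1]. Hofmann [2] proposed an effective theory in which a coarse-graining over calorons [3] produces an inert adjoint scalar field $\phi$. This field contributes a ground-state pressure $-4\pi\Lambda^3T$ and gives mass to the off-Cartan gauge modes. Thermodynamical selfconsistency in the sense of Gorenstein and Yang [4] then determines the temperature dependence of the mass.

The central result of [2] is the equation of state and phase structure obtained in this way for SU(2) and SU(3). The deconfining (electric) phase ends at a temperature $T_{c,E}$, where the mass diverges. A preconfining (magnetic) phase extends from there down to $T_{c,M}$. The transition between the two is described as second order, with a finite peak of the specific heat. The quantitative statements rest on a numerical integration.

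Let us recall what was added later. Giacosa and Hofmann rederived the potential of $\phi$ [5]. They also obtained the high-temperature limits of the effective coupling and of $\rho-3P$ [6]. Ref. [7] contains the solution of the evolution equation in the small-mass approximation, and a numerical parametrization of the coupling near $T_{c,E}$. Radiative corrections were studied in [8].

An early numerical treatment of SU($N$) [9] used an evolution equation that was subsequently corrected. The groups with $N\ge4$ were then set aside because their symmetry-breaking pattern is not unique [2,10]. In related quasiparticle models, the mass equation for a prescribed bag function was analyzed at high temperature in [11], and general gauge algebras were considered in [12]. We know of no controlled solution covering an entire phase, and of no derivation of the singularity of the specific heat.

The present work supplies both. Let $G$ be a compact simple group with rank $r$, with $n$ roots, and with Coxeter number $h=n/r$. Put $\lambda=2\pi T/\Lambda$ and $t=T/T_{c,E}-1$. We show the following.

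(i) The temperature at given mass-to-temperature ratio obeys an exact minimum principle. After $k$ explicit steps of quadrature, the relative error in $T^3$ is at most $\frac32(\frac49)^{2^k}$. This holds throughout the phase, including its end point, and for every mass spectrum.

(ii) For every $G$ and every direction of $\phi$ which breaks $G$ to U(1)$^r$,

$$
\frac{320\pi^2}{n}<\lambda_{c,E}^3\le\frac2n\,\lambda_{c,E}^3\big|_{\rm SU(2)} .\tag{1}
$$

Neither constant can be improved.

(iii) For $t\searrow0$ the specific heat diverges as

$$
c_V=4\pi\Lambda^3\left[\ln\frac1t+\frac32\ln\ln\frac1t\right]+\text{const}+o(1),\tag{2}
$$

and we give the constant.

(iv) The pressure is convex across $T_{c,E}$ if and only if the dual gauge modes appear with a mass of at least $a_*T_{c,E}$. The number $a_*\approx1.8$ is independent of $G$. The continuous onset assumed in [2] therefore cannot describe equilibrium.

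(v) The ratio $T_{c,M}/T_{c,E}$ obeys explicit two-sided bounds, and $1-T_{c,M}/T_{c,E}$ is of order $1/h$.

These are statements about the effective theory, whose one-loop pressure we take as given. We do not derive that theory from the Yang-Mills partition function, and we do not treat the confining phase. No numerical integration is performed here.

Sec. 2 deals with the electric phase and establishes (i)–(iii). Sec. 3 treats the magnetic phase. In Sec. 4 the two phases are joined, which gives (iv) and (v). Sec. 5 compares our results with published numbers and with the lattice.

## 2 The electric phase

### 2.1 Prerequisites

#### 2.1.1 Thermal functions

One bosonic polarization of mass $aT$ has the pressure $T^4W_1(a)/2\pi^2$. In terms of modified Bessel functions,

$$
D(a)=\int_0^\infty\frac{x^2\,dx}{\sqrt{x^2+a^2}\,\big(e^{\sqrt{x^2+a^2}}-1\big)}=a\sum_{k\ge1}\frac{K_1(ka)}{k},
$$

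$$
W_1(a)=\int_a^\infty uD(u)\,du=a^2\sum_{k\ge1}\frac{K_2(ka)}{k^2}.\tag{3}
$$

One has $D(0)=\pi^2/6$ and $W_1(0)=\pi^4/45$. Since $D'(a)=-a\sum_kK_0(ka)$ and $\int_0^\infty K_0=\pi/2$, the function $D$ is strictly decreasing with $|D'|\le\pi/2$. For $a\to\infty$,

$$
W_1(a)=\sqrt{\frac\pi2}\,a^{3/2}e^{-a}\big(1+O(a^{-1})\big),\qquad-\frac{aD'(a)}{D(a)}=a-\frac12+O(a^{-1}).\tag{4}
$$

We also need $H_1(a)\equiv a^2D(a)=\sum_kk^{-4}(ka)^3K_1(ka)$. Insert the standard inequality $K_1(x)\le\sqrt{\pi/2x}\,e^{-x}(1+\frac{3}{8x})$ and maximize its two terms separately. This gives

$$
H_1(a)\le\frac{\pi^4}{90}\sqrt{\frac\pi2}\left[\Big(\frac5{2{\rm e}}\Big)^{5/2}+\frac38\Big(\frac3{2{\rm e}}\Big)^{3/2}\right]<1.31,\tag{5}
$$

where ${\rm e}$ is Euler's number.

#### 2.1.2 The caloron amplitude

The harmonic time dependence of $\phi$ was inferred in [2,3] from a numerical evaluation of a caloron integral. Its amplitude is quoted as $272.018\,\xi^3$ in [7], where $\xi$ is the cutoff on the caloron radius. This step can be done analytically.

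In units where $1/T=1$, put $\chi=2\pi\tau\in(0,2\pi)$, $z=2\pi|\vec x|$, and $u=\pi^2\varrho^2$, with $\varrho$ the caloron radius. The integral in question is

$$
{\cal A}(\chi)=\frac{8\pi^3}{3}\int_0^\xi d\varrho\,\sin(2g)\,\frac{u^2(u+2+\cos\chi)}{(u+d)^2},\qquad d=\frac{1-\cos\chi}2,
$$

$$
2g=\int_0^\infty d|\vec x|\;\partial_\tau\ln\Pi,\qquad\Pi=1+\frac{2u}{z}\,\frac{\sinh z}{\cosh z-\cos\chi}.
$$

Carrying out the derivative, we obtain

$$
2g=-\int_0^\infty\frac{\sin\chi\;dz}{\cosh z-\cos\chi}\Big(1-\frac1\Pi\Big)=\chi-\pi+\delta,\qquad|\delta|\le\frac1{2u}\int_0^\infty\frac{z\,dz}{\sinh z}=\frac{\pi^2}{8u}.
$$

The rational factor in ${\cal A}$ equals $u+u\,[u(1+2\cos\chi)-d^2]/(u+d)^2$, which differs from $u$ by at most 3. Therefore

$$
\Big|{\cal A}(\chi)+\frac{8\pi^5}{9}\,\xi^3\sin\chi\Big|\le\frac{8\pi^3}3\Big(3+\frac{\pi^2}8\Big)\xi .\tag{6}
$$

The limiting form is an exact sine, and the modulus of its coefficient is $8\pi^5/9$. The overall sign is immaterial, because ${\cal A}$ enters $\phi$ multiplied by an undetermined real constant.

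### 2.2 A ground state for every simple group

Write the effective Lagrangian of [2] as

$$
{\cal L}=\tfrac12(G_{\mu\nu},G_{\mu\nu})+(D_\mu\phi,D_\mu\phi)+\frac{2\Lambda^6}{|\phi|^2},\qquad D_\mu\phi=\partial_\mu\phi-ie[a_\mu,\phi].
$$

Here $(\cdot,\cdot)$ is an invariant scalar product, $(\phi,\phi)=2|\phi|^2$, and $e$ is the effective coupling. In this form ${\cal L}$ makes sense for every $G$.

Let $J_1,J_2,J_3$ span a principal su(2) subalgebra [13], normalized by $(J_a,J_b)=\frac12\delta_{ab}$. For every root $\alpha$, the number $\alpha(J_3)$ is the height of $\alpha$, a nonzero integer. Consider

$$
\phi=2|\phi|\,(J_1\cos2\pi T\tau+J_2\sin2\pi T\tau),\qquad|\phi|^2=\frac{\Lambda^3}{2\pi T}.\tag{7}
$$

At $a_\mu=0$ this solves the field equation $\partial_\tau^2\phi=-\Lambda^6\phi/|\phi|^4$. Its kinetic and potential terms are equal, which is the BPS condition of [2].

The pure gauge $a_\mu=-\delta_{\mu4}\,2\pi TJ_3/e$ gives $D_\mu\phi=0$ and thus solves the gauge-field equation in this background. Its Polyakov loop $\exp(-2\pi iJ_3)$ is central. The ground-state pressure is $-bT$ with $b=4\pi\Lambda^3$.

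The field (7) breaks $G$ to U(1)$^r$ in a single step, with masses proportional to the heights of the roots. For SU(2) there is one mass, and for SU(3) the ratios are $1:1:2$. These are the two spectra of [2].

We do not claim that the coarse-graining over calorons selects (7) for larger groups. For that reason, everything below is derived for arbitrary mass ratios.

### 2.3 Excitations

#### 2.3.1 Evolution equation and attractor

Let a fraction $w_i>0$ of the $n$ massive vector fields have mass $c_im$, where $1=c_1<c_2<\cdots$ and $\sum_iw_i=1$. Define

$$
F(a)=\sum_iw_ic_i^2D(c_ia),\qquad H(a)=a^2F(a)=\sum_iw_iH_1(c_ia),
$$

$$
W(a)=\int_a^\infty uF(u)\,du=\sum_iw_iW_1(c_ia).
$$

As in [2], we omit the vacuum part of the one-loop pressure. Then

$$
P=\frac{\pi^2r}{45}T^4+KT^4W(a)-bT,\qquad a=\frac mT,\qquad K=\frac{3n}{2\pi^2}.\tag{8}
$$

Selfconsistency requires that, in $dP/dT$, the variation of the mass cancel the variation of the ground-state pressure. This means $KT^2mF(a)\,dm/dT=-b$. With $\beta=1/T$ it reads

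$$
\frac{d\beta}{dm}=\frac Kb\,m\,F(m\beta).\tag{9}
$$

The boundary condition of [2] is $m=0$ at a high temperature $T_P$, that is, $\beta(0)=1/T_P$.

The right-hand side of (9) is Lipschitz in $\beta$ and at most $KmF(0)/b$. Hence there is a unique solution for all $m\ge0$, also when $T_P=\infty$. We call the solution with $T_P=\infty$ the attractor. Two solutions cannot cross, and their difference cannot grow because $F$ decreases. Thus

$$
0\le\beta_{T_P}(m)-\beta_\infty(m)\le1/T_P\qquad\text{for all }m .\tag{10}
$$

This extends the small-mass result of [7] to the whole phase. From now on we work on the attractor.

The variable $a=m\beta$ increases strictly from $0$ to $\infty$. Introduce $X=b/(KT^3)$. By (9) we have $dX/dm=3\beta aF$ and $da/dm=\beta(1+H/X)$. Consequently

$$
a\frac{dX}{da}=\frac{3HX}{X+H}.\tag{11}
$$

For $n=2$ and $n=6$ this is the evolution equation of [2]. (For SU(2), the variable called $a$ there is half of ours.)

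Integrating (9) gives

$$
\frac{X}{a^2}=\frac{b\,\beta}{Km^2}=\int_0^1v\,F\big(a(vm)\big)\,dv .\tag{12}
$$

The right-hand side decreases strictly with $m$, starting from $F(0)/2$, and it exceeds $F(a)/2$. Since $e^2\propto m^2/\beta$, the coupling falls monotonically to its high-temperature plateau. Moreover,

$$
H<2X,\qquad\theta_*\equiv\frac{H}{X+H}<\frac23 .\tag{13}
$$

Eq. (11) can be written as $X'=3aF(1-\theta_*)$. Therefore

$$
I(a)<X(a)<3I(a),\qquad I(a)\equiv\int_0^auF(u)\,du .\tag{14}
$$

Because $I(\infty)=\pi^4/45$, the limit $X_c=X(\infty)$ is finite. The mass thus diverges at a positive temperature,

$$
T_{c,E}^3=\frac b{KX_c},\qquad\lambda_{c,E}^3=\frac{(2\pi)^6}{3nX_c}.\tag{15}
$$

#### 2.3.2 Minimum principle

The right-hand side of (11) is concave in $X$, so it is the lower envelope of a family of linear functions. Exploiting such an envelope is the idea of quasilinearization, due to Bellman and Kalaba [14]. In the present case it rests on the identity

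$$
\frac{HX}{X+H}=\theta^2X+(1-\theta)^2H-(X+H)(\theta-\theta_*)^2,\tag{16}
$$

which holds for every real $\theta$.

Call a continuous function $\theta:(0,\infty)\to[0,\frac23]$ admissible if $\int_1^\infty\theta^2\,da/a$ is finite. The function $\theta_*$ is admissible, by (13) and the exponential decay of $H$. Put

$$
E_\theta(u,a)=\exp\Big[3\int_u^a\theta(v)^2\frac{dv}v\Big],\qquad X_\theta(a)=3\int_0^a\big(1-\theta(u)\big)^2H(u)\,E_\theta(u,a)\,\frac{du}u .\tag{17}
$$

From (11) and (16),

$$
\frac{d}{du}\big[E_\theta(u,a)X(u)\big]=\frac{3E_\theta(u,a)}{u}\Big[(1-\theta)^2H-(X+H)(\theta-\theta_*)^2\Big].
$$

We have $E_\theta(u,a)\le(a/u)^{4/3}$, while $X$ and $H$ are $O(u^2)$. Hence the integrals converge at $u=0$, and no boundary term arises there. We obtain

$$
X_\theta(a)-X(a)=3\int_0^a(X+H)(\theta-\theta_*)^2\,E_\theta(u,a)\,\frac{du}u .\tag{18}
$$

We conclude that

$$
X(a)=\min_\theta X_\theta(a),\qquad0<a\le\infty ,\tag{19}
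$$

and that the minimum is attained only if $\theta=\theta_*$ on $(0,a)$. The case $a=\infty$ is an exact variational formula for the critical temperature.

#### 2.3.3 Solution by quadratures

Start from $X^{(0)}=3I$, which corresponds to $\theta=0$, and define

$$
\theta_k=\frac H{X^{(k)}+H},\qquad X^{(k+1)}=X_{\theta_k}.\tag{20}
$$

By induction and (19) we have $X^{(k)}\ge X$. Thus $\theta_k\le\theta_*$, and each $\theta_k$ is admissible.

Let $\epsilon_k=\sup_a(1-X/X^{(k)})$. Eq. (14) gives $\epsilon_0\le\frac23$. Since

$$
\theta_*-\theta_k=\frac{H\,(X^{(k)}-X)}{(X+H)(X^{(k)}+H)},
$$

we find

$$
(X+H)(\theta_k-\theta_*)^2=\theta_*\Big(1-\frac X{X^{(k)}}\Big)^2(1-\theta_k)^2H\le\frac23\,\epsilon_k^2\,(1-\theta_k)^2H .
$$

Insert this into (18) and compare with (17). The result is $X^{(k+1)}-X\le\frac23\epsilon_k^2X^{(k+1)}$, that is, $\epsilon_{k+1}\le\frac23\epsilon_k^2$. Therefore

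$$
\Big[1-\frac32\Big(\frac49\Big)^{2^k}\Big]X^{(k)}(a)\le X(a)\le X^{(k)}(a),\qquad0<a\le\infty .\tag{21}
$$

This proves (i). The guaranteed relative error is below $4\times10^{-6}$ for $k=4$ and below $10^{-11}$ for $k=5$, whatever the spectrum.

#### 2.3.4 Sharp bounds on the critical temperature

Let $X_{\rm d}$ denote the value of $X_c$ for a degenerate spectrum, $H=H_1$. This is the SU(2) value.

The functional (17) is linear in $H$, and its measure $du/u$ is invariant under dilations. Evaluating it on the minimizer $\theta_*$ belonging to $H=\sum_iw_iH_1(c_i\,\cdot)$, we get

$$
X_c=\sum_iw_i\,X_{\theta_*(\cdot/c_i)}(\infty)\Big|_{H=H_1}\ge\sum_iw_iX_{\rm d}=X_{\rm d}.
$$

Equality requires all functions $\theta_*(\cdot/c_i)$ to coincide. If two masses differ, $\theta_*$ would then be invariant under a nontrivial dilation. This is impossible for a positive function that vanishes at infinity. Together with the trial function $\theta=0$, we arrive at

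$$
X_{\rm d}\le X_c<\frac{\pi^4}{15},\tag{22}
$$

with equality on the left only for a degenerate spectrum. By (15), this is (1).

To show that the upper bound in (22) is sharp, write (11) as $(1+H/X)\,dX=3aF\,da$. Let $\hat H=\max_aH$. By (13) we have $H/X\le\min(2,\hat H/X)$, and integration gives

$$
\frac{\pi^4}{15}\le X_c+\hat H\Big(1+\ln\frac{2X_c}{\hat H}\Big).\tag{23}
$$

Now take SU($N$) with masses proportional to $2^j-2^i$, where $1\le i<j\le N$. The masses with a given $j$ lie within one octave and make up a fraction of at most $2/N$ of all masses. The maxima of $H_1$ over successive octaves have a sum that is bounded independently of the overall scale. Hence $\hat H=O(1/N)$, and $X_c\to\pi^4/15$ as $N\to\infty$. This completes the proof of (ii).

The right-hand side of (23) increases with $X_c$, and with $\hat H$ as long as $\hat H\le2X_c$. Using (5) and (14), we obtain the explicit bound

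$$
X_c>3.13 .\tag{24}
$$

At fixed $G$ and $b$, the choice of mass ratios can therefore lower $T_{c,E}$ by less than 22% from the upper bound in (1).

#### 2.3.5 Entropy and specific heat

By (9), only the explicit temperature dependence of the thermal terms in (8) contributes to $s=dP/dT$. With $\rho=Ts-P$ this gives

$$
s=\frac{4\pi^2r}{45}T^3+KT^3(4W+H),\qquad\rho-3P=bT\Big(4+\frac HX\Big).\tag{25}
$$

Define $\eta=-aF'/F>0$. Then

$$
(4W+H)'=-aF\,(2+\eta),\qquad T\frac{da}{dT}=-\frac{3X}{X'}=-\frac{X+H}{aF}.
$$

Using $KT^3X=b$, we obtain a closed expression for $c_V=T\,ds/dT$:

$$
c_V=3s+(2+\eta)\,\big(b+KT^3H\big).\tag{26}
$$

Eqs. (8), (21), (25) and (26) give the equation of state in parametric form.

Two global inequalities follow. The speed of sound obeys $0<c_s^2=s/c_V<\frac13$. Also, by (13),

$$
4bT<\rho-3P<6bT .
$$

The high-temperature limit $6bT$ found in [6] is thus a strict upper bound throughout the phase.

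#### 2.3.6 Critical behavior

Integrating (11) from $a$ to infinity, we have

$$
X_c\big[1-(1+t)^{-3}\big]=X_c-X(a)=3\int_a^\infty uF\,(1-\theta_*)\,du .
$$

For large $a$ the function $\theta_*$ is exponentially small. The heavier species are also exponentially suppressed relative to the lightest one. By (4),

$$
t=\frac{w_1}{X_c}\sqrt{\frac\pi2}\;a^{3/2}e^{-a}\big(1+O(a^{-1})\big).\tag{27}
$$

With $L=\ln(1/t)$, inversion yields

$$
a=L+\frac32\ln L+\ln\frac{w_1\sqrt{\pi/2}}{X_c}+O\Big(\frac{\ln L}L\Big).\tag{28}
$$

In (26) the terms containing $W$ and $H$ vanish exponentially, whereas $2+\eta=a+\frac32+O(a^{-1})$. We conclude that

$$
c_V=b\left[L+\frac32\ln L+\frac32+\ln\frac{w_1\sqrt{\pi/2}}{X_c}\right]+\frac{4\pi^2r}{15}T_{c,E}^3+O\Big(\frac{\ln L}L\Big).\tag{29}
$$

This proves (iii). The massive modes do decouple at $T_{c,E}$, but their entropy vanishes like $b\,t\ln(1/t)$, which has an infinite slope. The divergent terms in (29) depend neither on the number of these modes nor on their mass ratios.

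### 2.4 Radiative corrections

The leading term of (29) does not rely on the precise one-loop form of the pressure. Write

$$
P=P_0(T)+Q(m,T)-B(T),
$$

where $Q$ collects all contributions involving massive lines. Selfconsistency reads $Q_m\,dm/dT=B'$, with subscripts denoting partial derivatives.

Suppose that $m\to\infty$ as $T\searrow T_c>0$, that $P_0$ and $B$ are smooth at $T_c$, and that $B'(T_c)>0$. Suppose further that $Q_m<0$ and that, for some $\kappa>0$ and uniformly near $T_c$,

$$
\ln(-Q_m)=-\frac{\kappa m}T+o(m),\qquad\partial_T\ln(-Q_m)=\frac{\kappa m}{T^2}+o(m),\qquad Q_{TT}=o(m).\tag{30}
$$

These conditions allow any power of $m$ in front of the Boltzmann factor.

From $T-T_c=\int_m^\infty(-Q_m/B')\,dm$ we get $L\sim\kappa m/T_c$. Differentiating $s=P_0'+Q_T$ then gives

$$
c_V=T\big[P_0''+Q_{TT}+B'\,\partial_T\ln(-Q_m)\big]\sim B'(T_c)\,L .\tag{31}
$$

Corrections obeying (30) may shift $T_c$, but they cannot remove the divergence. We have not verified (30) for the higher-loop diagrams of [8], so beyond one loop (31) is conditional.

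## 3 The magnetic phase

Following [2], we take $r$ dual vector fields of a common mass $aT$ and a ground-state pressure $-b_MT$:

$$
P=K_MT^4W_1(a)-b_MT,\qquad K_M=\frac{3r}{2\pi^2}.
$$

In the notation of [2], $b_M=\pi r\Lambda_M^3$. The variable $Y=b_M/(K_MT^3)$ obeys (11) with $H=H_1$.

Let $(a_0,Y_0)$ be the initial values at $T_{c,E}$. Ref. [2] sets $a_0=0$, whereas we allow any $a_0\ge0$. In Sec. 4 we will find $Y_0>4.8$. By (5), this guarantees $H_1/(Y+H_1)<\frac23$.

The iteration of Sec. 2.3.3 carries over. One starts the integral in (17) at $a_0$ and adds the term $Y_0E_\theta(a_0,a)$. For $a_0=0$ this term is finite along the iteration, because $\theta_k=O(a^2)$. Eq. (18) holds with the same lower limit, and the added term is positive, so the error bound (21) is unchanged.

Eq. (26) also holds, now with $s=K_MT^3(4W_1+H_1)$. In particular, $c_V>0$.

For the end point of the phase we have

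$$
Y(\infty)-Y_0=3\int_{a_0}^\infty aD(a)\,\frac{Y}{Y+H_1}\,da .
$$

The fraction lies between $Y_0/(Y_0+1.31)$ and 1. Since $Y(\infty)/Y_0=(T_{c,E}/T_{c,M})^3$, it follows that

$$
\frac{3W_1(a_0)}{Y_0+1.31}<\Big(\frac{T_{c,E}}{T_{c,M}}\Big)^3-1<\frac{3W_1(a_0)}{Y_0}.\tag{32}
$$

Near $T_{c,M}$ the derivation of Sec. 2.3.6 applies with $b\to b_M$, $X_c\to Y(\infty)$, $w_1=1$, and no massless modes. The specific heat therefore diverges there as well, like $-b_M\ln(T/T_{c,M}-1)$.

For $a_0=0$ the behavior just below $T_{c,E}$ follows from $Y-Y_0=\frac{\pi^2}4a^2(1+O(a))$:

$$
a=\frac{\sqrt{12\,Y_0\,|t|}}{\pi}\,\big(1+O(|t|^{1/2})\big).\tag{33}
$$

This proves the exponent $\frac12$ fitted in [2] and supplies its amplitude. On this side of $T_{c,E}$ the specific heat stays finite.

## 4 Matching the pressure

On the electric side, the pressure at $T_{c,E}$ is $K_MT^4[\frac23W_1(0)-hX_c]$. On the magnetic side it is $K_MT^4[W_1(a_0)-Y_0]$. Continuity demands

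$$
Y_0=hX_c+W_1(a_0)-\frac{2\pi^4}{135}.\tag{34}
$$

For $a_0=0$ this reproduces the relations between $\Lambda_M$ and $\Lambda$ in [2]. Since $h\ge2$, Eq. (24) gives $Y_0>4.8$. Every $a_0\ge0$ thus defines exactly one magnetic phase with a continuous pressure.

Equilibrium imposes a further condition. For a canonical ensemble, $\partial_T^2(T\ln Z)$ equals the variance of the energy divided by $T^3$. The pressure is a limit of the convex functions $T\ln Z/V$, and so it is convex in $T$.

We have shown that $c_V>0$ inside both phases. Convexity on $(T_{c,M},\infty)$ is therefore equivalent to a nonnegative latent heat $\ell=T_{c,E}\,(s_E-s_M)$. From the expressions for the entropy,

$$
\ell=\frac{2\pi^2r}{15}\Big[\frac23-\sigma(a_0)\Big]T_{c,E}^4,\qquad\sigma(a)=\frac{4W_1(a)+H_1(a)}{4W_1(0)}=\frac{45a^3}{4\pi^4}\sum_{k\ge1}\frac{K_3(ka)}k .\tag{35}
$$

By Sec. 2.3.5, $\sigma$ decreases strictly from 1 to 0. There is thus a unique $a_*$ with $\sigma(a_*)=\frac23$, and tabulated Bessel functions give $a_*\approx1.8$. We conclude that

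$$
P\ \text{is convex on}\ (T_{c,M},\infty)\quad\Longleftrightarrow\quad a_0\ge a_* .\tag{36}
$$

This proves (iv).

The choice $a_0=0$ gives $\ell=-2\pi^2rT_{c,E}^4/45$. This jump was noticed in [2] and attributed to the third polarization, and supercooling at the transition is discussed in [10]. Eq. (36) shows that the corresponding equation of state is not the thermodynamical limit of any canonical ensemble.

For $a_0>a_*$ the transition is first order. Every latent heat in the range $0<\ell<4\pi^2rT_{c,E}^4/45$ occurs for exactly one $a_0$. The choice $a_0=a_*$ is the only one with continuous pressure and entropy, and it leaves no free parameter besides $\Lambda$.

Finally, inserting (34) into (32) gives

$$
1-\frac{T_{c,M}}{T_{c,E}}=\frac{W_1(a_0)}{hX_c}\Big(1+O(h^{-1})\Big),\qquad3.13<X_c<\frac{\pi^4}{15}.\tag{37}
$$

This proves (v). For SU($N$) the preconfining phase closes like $1/N$, whatever the mass ratios in the electric phase.

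## 5 Thermodynamical quantities

### 5.1 Comparison with earlier numerical results

The decimal numbers below are obtained by inserting the values $\lambda_{c,E}=13.867$ (SU(2)) and $9.475$ (SU(3)) of [2] into our formulas. For this comparison we set $a_0=0$.

*SU(2) case.* Eq. (15) gives $X_c=3.846$, and Eq. (34) gives $Y_0=8.41$. By (32),

$$
0.826<T_{c,M}/T_{c,E}<0.844 .
$$

The value found in [2] is $0.835$.

The amplitude of the logarithm in $c_V/T^3$ is $KX_c=1.17$. According to (26) and (27), the reported peak value $c_V/T^3\approx20$ is passed at $t$ of a few times $10^{-5}$. The specific heat keeps rising below that.

The coupling is $e=a\lambda^{3/2}/4\pi$. By (28), the coefficient of its logarithmic divergence is $\lambda_{c,E}^{3/2}/4\pi=4.11$. The value $4.59$ quoted in [7] is larger. This is the direction in which the term $\frac32\ln L$ biases a pure-logarithm parametrization over a finite range.

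*SU(3) case.* The bounds (1) read $8.07<\lambda_{c,E}<9.62$, and they contain the published value. With $X_c=4.019$ and $Y_0=12.78$, Eq. (32) gives

$$
0.871<T_{c,M}/T_{c,E}<0.882 .
$$

The value found in [2] is $0.877$.

Ref. [2] reports that the SU(3) peak of $c_V/T^3$ is about three times the SU(2) peak. Both peaks are in fact infinite. The meaningful quantity is the ratio of the amplitudes in (29), which is $3X_c/X_{\rm d}$. By (22) it is strictly larger than 3, and its value is $3.13$.

### 5.2 Comparison with the lattice

Solving the effective theory does not remove its known disagreements with simulations. Its pressure is negative at $T_{c,E}$. At high temperature it exceeds the free-gluon value by the factor $(3n+2r)/(2n+2r)$. The continuum-extrapolated SU(3) pressure of [15] shows neither feature.

Our results add a further test. By (35), the latent heat at $T_{c,E}$ can grow at most linearly with the rank, in units of $T_{c,E}^4$. Simulations of SU($N$) find a growth like $N^2$ [16]. No choice of mass ratios or of $a_0$ can therefore make the one-loop electric-magnetic transition reproduce the large-$N$ deconfinement transition.

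## 6 Conclusions

The one-loop evolution in the electric and magnetic phases has been solved by quadratures with a uniform error bound, for arbitrary simple gauge groups. The underlying minimum principle also bounds the critical temperature sharply, so the ambiguity of the mass spectrum for larger groups has a limited effect.

Two features of the transition described in [2] have to be revised. The specific heat diverges according to (29). In equilibrium, the dual gauge modes must appear with a finite mass, as stated in (36).

It remains open whether the higher-loop corrections satisfy (30), and whether the dynamics of monopole condensation selects a value of $a_0$.
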